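\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Rc}{\mathcal R}
\newcommand{\Ec}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Red}{\mathrm{Red}}
\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\dH}{d_{\mathrm H}}

\title{Minimax Rates for Conditional Density Estimation\\ under Misspecification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
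We study conditional density estimation under logarithmic loss for classes with empirical Hellinger entropy of order $\eps^{-p}$. Bilodeau, Foster and Roy found the minimax risk of such classes up to logarithmic factors when the model is bounded and well-specified, and left the misspecified case open. We determine the worst-case misspecified rates up to constants, with no lower bounds or tail conditions on the densities. For general responses with bounded densities the rate is $(n\log n)^{-1/(p+1)}$, which is polynomially slower than the well-specified rate for every $p$. On a finite alphabet it is $n^{-2/(p+2)}$, $n^{-1/2}\log n$ or $n^{-1/p}$ according as $p<2$, $p=2$ or $p>2$.

For well-specified models on a finite alphabet, we remove the factors of $\log n$ from both the upper and the lower bound. For well-specified models with no boundedness assumption, we show that the worst-case rate is $n^{p/2-1}$ when $p<2$, and that uniform consistency can fail when $p\ge2$.
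\end{abstract}

\section{Introduction}

In conditional density estimation, one observes $n$ independent covariate--response pairs and must predict the distribution of a new response from its covariate. Bilodeau, Foster and Roy \cite{BFR} showed that the difficulty of this task is governed by the \emph{empirical Hellinger entropy} of the model $\F$. Suppose that this entropy is of order $\eps^{-p}$, that the densities are bounded, and that $\F$ contains the truth. Their main theorems bound the minimax Kullback--Leibler (KL) risk by
\begin{equation}\label{eq:bfr}
(n\log n)^{-\frac2{p+2}}\ \lesssim\ \Rc_n(\F)\ \lesssim\ n^{-\frac2{p+2}}(\log n)^{\frac p{p+2}} .
\end{equation}
They pose as an open problem the rates for misspecified models without tail conditions. They also ask when the logarithmic factors and the finiteness of the reference measure are needed.

\paragraph{Contributions.}
We determine the worst-case rate over classes of entropy $O(\eps^{-p})$ in four settings. Each entry below is an upper bound for every such class, and is attained up to a constant by some class.
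\begin{center}
\begin{tabular}{lccc}
\toprule
 & $p<2$ & $p=2$ & $p>2$\\
\midrule
Misspecified, bounded densities & \multicolumn{3}{c}{$(n\log n)^{-1/(p+1)}$}\\
Misspecified, finite alphabet & $n^{-2/(p+2)}$ & $n^{-1/2}\log n$ & $n^{-1/p}$\\
Well-specified, finite alphabet & \multicolumn{3}{c}{$n^{-2/(p+2)}$}\\
Well-specified, no boundedness & $n^{p/2-1}$ & \multicolumn{2}{c}{no rate}\\
\bottomrule
\end{tabular}
\end{center}
The two entries $n^{-2/(p+2)}$ are attained by \emph{every} class whose entropy is of exact order $\eps^{-p}$. We show that no such statement is possible for the other misspecified entries.

The first row rests on aggregating \emph{extrapolations} between covers at consecutive scales. The second and third rest on a logarithm-free bound for Shtarkov sums. To prove it, we split a Poisson version of the model into a part with bounded likelihood ratios and a sparse remainder, which we handle by counting.

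\paragraph{Organization.}
Section~\ref{sec:setting} gives the setting and Section~\ref{sec:results} the results. Section~\ref{sec:proofs} proves the main theorems, and Section~\ref{sec:related} discusses related work. The constructions showing sharpness are in Appendix~\ref{app:sharp}.

\section{Problem setting}\label{sec:setting}

\subsection{Probability spaces and statistical assumptions}
Let $\X$ and $\Y$ be measurable spaces, and let $\nu$ be a $\sigma$-finite measure on $\Y$. We write $f(y|x)$ for a conditional density with respect to $\nu$, and $f(x)$ for the density $f(\cdot|x)$. The pairs $(X_t,Y_t)$ are i.i.d., with $X_t\sim\mu$ and $Y_t|X_t\sim f^*(X_t)$. Both $\mu$ and $f^*$ are unknown. The model $\F$ is a class of conditional densities.

\begin{assumption}\label{ass:bdd}
The measure $\nu$ is a probability measure, and $f^*$ and all $f\in\F$ are bounded above by $B$.
\end{assumption}

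After rescaling $\nu$, this is the boundedness assumption of \cite{BFR}, and our $B\ge1$ is their $BK$. When $|\Y|=k<\infty$ we take $\nu$ uniform and $B=k$, so that the assumption is no restriction. We do not dwell on measurability. For countable $\F$, all the constructions below are measurable if each cover is chosen as the first in a fixed enumeration.

\subsection{Estimation and risk}
An estimator $\hat f$ maps $n$ observations to a conditional density, which need not lie in $\F$. The well-specified minimax risk is
\[
\Rc_n(\F)=\inf_{\hat f}\sup_{\mu}\sup_{f^*\in\F}\E\,\KL\big(f^*(X)\,\|\,\hat f(X)\big),
\]
where $(X,Y)$ is a fresh observation. Under Assumption~\ref{ass:bdd}, the loss $\mathcal L(f)=-\E\log f(Y|X)$ is well defined in $(-\infty,\infty]$ for every conditional density $f$. The \emph{minimax excess risk} is
\[
\Ec_n(\F)=\inf_{\hat f}\ \sup_{\mu}\ \sup_{f^*\le B}\ \sup_{f\in\F:\,\mathcal L(f)<\infty}\big\{\E\,\mathcal L(\hat f)-\mathcal L(f)\big\}.
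\]
Here $f^*$ need not belong to $\F$, so $\Rc_n(\F)\le\Ec_n(\F)$.

\paragraph{Additional notation.}
The Hellinger distance is given by $\dH^2(f,g)=\frac12\int(\sqrt f-\sqrt g)^2d\nu$. Throughout, $m=n+1$ and $A\ge1$. Unless stated otherwise, $c$, $C$ and the constants in $\lesssim$ depend only on $p$.

\section{Main results}\label{sec:results}

\subsection{Empirical metric entropy}
For a probability measure $w$ on $\X$, let $N(\F,\eps,w)$ be the size of the smallest $\eps$-cover $\G\subseteq\F$ in the metric $(\int\dH^2(f(x),g(x))\,w(dx))^{1/2}$. Define
\[
\Hc_n(\eps)=\sup_{w\text{ with at most }n+1\text{ atoms}}\log N(\F,\eps,w),\qquad \Hc(\eps)=\sup_n\Hc_n(\eps),
\]
where $w$ is finitely supported. The entropy $\Hc_{\mathrm H,2}$ of \cite{BFR} uses equal weights. Rounding the weights up to multiples of $1/m$ shows that the two notions are equivalent:
\[
\Hc_{\mathrm H,2}(\F,\eps,n)\le\Hc_n(\eps)\le\Hc_{\mathrm H,2}(\F,\eps/\sqrt2,2n+2).
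\]

\subsection{Minimax upper and lower bounds}

\begin{theorem}[General responses]\label{thm:general}
Suppose that Assumption~\ref{ass:bdd} holds.
\begin{enumerate}
\item[(a)] For every $\eps>0$, $\ \Ec_n(\F)\le \Hc_n(\eps)/(n+1)+2\sqrt{2B}\,\eps$.
\item[(b)] If $\Hc_n(\eps)\le A\eps^{-p}$ for all $\eps>0$ and $n\ge AB^{p/2}$, then
\[
\Ec_n(\F)\lesssim r_n:=\bigg(\frac{AB^{p/2}}{n\log(eBn/A)}\bigg)^{\frac1{p+1}} .
\]
\end{enumerate}
\end{theorem}

For $s\in(0,1]$, let
\[
\psi_p(s)=s^{2/(p+2)}\ \ (p<2),\qquad \psi_2(s)=\sqrt s\,\log(e/s),\qquad \psi_p(s)=s^{1/p}\ \ (p>2).
\]

\begin{theorem}[Finite alphabets]\label{thm:finite}
Suppose that $|\Y|=k\ge2$ and $\Hc_n(\eps)\le A\eps^{-p}$ for all $\eps>0$.
\begin{enumerate}
\item[(a)] $\Rc_n(\F)\lesssim (A/n)^{\frac2{p+2}}(\log k)^{\frac p{p+2}}$.
\item[(b)] If $s:=A(2k)^{p/2}/n\le1$, then $\Ec_n(\F)\lesssim\psi_p(s)$.
\end{enumerate}
\end{theorem}

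Part (a) is the upper bound of \cite{BFR} with $\log(nk)$ replaced by $\log k$.

\begin{theorem}[No boundedness]\label{thm:unbounded}
For every $\sigma$-finite $\nu$, every class $\F$ and every $\eps>0$, with an absolute constant,
\[
\Rc_n(\F)\lesssim\frac{\Hc_n(\eps)}n+\eps^2\sum_{j\ge1}j^24^{-j}\big(1+\Hc_n(2^{-j}\eps)\big).
\]
In particular, if $\Hc_n(\eps)\le A\eps^{-p}$ with $p<2$, then taking $\eps=n^{-1/2}$ gives $\Rc_n(\F)\lesssim An^{p/2-1}$.
\end{theorem}

\begin{theorem}[Lower bound for every class]\label{thm:lower}
Suppose that $\Y$ is finite and $\Hc(\eps)\asymp\eps^{-p}$ as $\eps\to0$. Then, with constants depending on $\F$,
\[
\Rc_n(\F)\asymp n^{-2/(p+2)}\ \text{ for all }p>0,\qquad \Ec_n(\F)\asymp n^{-2/(p+2)}\ \text{ for }p<2 .
\]
\end{theorem}

\begin{theorem}[Sharpness]\label{thm:sharp}
Fix $p>0$. There exist classes with the following properties.
\begin{enumerate}
\item[(a)] For $A\ge1$ and $B\ge2$: a class on $\Y=[0,1]$, without covariates and bounded by $2$, with $\Hc(\eps)\lesssim A\eps^{-p}$ and $\Ec_n\gtrsim r_n$ for all $n\ge AB^{p/2}$.
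\item[(b)] For $p\ge2$: a binary class with $\Hc(\eps)\asymp\eps^{-p}$ and $\Ec_n\gtrsim\psi_p(1/n)$ for all large $n$.
\item[(c)] A binary class with $\Hc(\eps)\asymp\eps^{-p}$ and $\Ec_n\lesssim n^{-2/(p+2)}$.
\item[(d)] For each $k\ge3$ and $n\ge(\log k)^{2/p}$: a class on $k$ letters with $\Hc(\eps)\lesssim\eps^{-p}$ and $\Rc_n\gtrsim n^{-2/(p+2)}(\log k)^{p/(p+2)}$.
\item[(e)] A class on a countable set with $\Hc(\eps)\lesssim\eps^{-p}$ such that, for all $n$, $\Rc_n\gtrsim n^{p/2-1}$ if $p<2$, $\Rc_n\ge1$ if $p=2$, and $\Rc_n=\infty$ if $p>2$.
\item[(f)] A class on $[0,1]$, bounded by $2$ and with $\Hc(\eps)\lesssim\eps^{-p}$, whose minimax excess risk is at least $1/8$ for all $n$ if no uniform bound is imposed on $f^*$.
\end{enumerate}
\end{theorem}

\subsection{Minimax estimators}
All our estimators have the same form. To each design $x_{1:m}$ we attach a joint density $Q(\cdot|x_{1:m})$ on $\Y^m$. Given a test covariate $x$, we insert it into the sample at each possible position and average the resulting predictive densities:
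\begin{equation}\label{eq:est}
\hat f(y|x)=\frac1m\sum_{t=1}^mQ\big(y_t=y\ \big|\ y_{1:t-1}=Y_{1:t-1};\ x_{1:m}=(X_{1:t-1},x,X_{t:n})\big).
\end{equation}
The covers used to build $Q$ therefore see the test covariate. This avoids the sample splitting and the local Rademacher complexities of \cite{BFR}.

\subsection{Examples}

\begin{example}[Isotonic classification]
Let $\Y=\{0,1\}$, and let $\F$ consist of all models on $\X=[0,1]$ in which $\mathbb P(Y=1|X=x)$ is nondecreasing. The square roots of both class probabilities are monotone, so $\Hc(\eps)\lesssim1/\eps$ \cite[Theorem~2.7.5]{vdVW}. This order is attained by the standard $L^2$ packing of monotone functions with values in $[1/4,3/4]$. Hence $\Rc_n\asymp\Ec_n\asymp n^{-2/3}$.

The proof of Theorem~\ref{thm:finite} also gives regret $O(n^{1/3})$ for fixed-design online prediction of binary labels. This rate was known up to logarithmic factors \cite{KKM}.
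\end{example}

\begin{example}[Parametric classes]
Suppose that $\Hc_n(\eps)\le d\log(D/\eps)$ for $\eps\le1$, where $D\ge e$ and $1\le d\le n$. Theorems~\ref{thm:general}(a) and~\ref{thm:unbounded} give
\[
\Ec_n\lesssim \frac dn\log\frac{D\sqrt B\,n}d,\qquad \Rc_n\lesssim\frac dn\log(Dn),
\]
and the second bound needs no boundedness. The bound in \cite{BFR} is of order $d(\log n)^2/n$, and needs both boundedness and correct specification.
\end{example}

\subsection{Discussion}

\paragraph{What entropy determines.}
By parts (a)--(c) of Theorem~\ref{thm:sharp}, the entropy exponent cannot determine the misspecified rate of an individual class when $p\ge2$ or when $\Y$ is unrestricted. In those cases, sharpness in the worst case is the most that an entropy bound can achieve.

\paragraph{On boundedness.}
The well-specified risk depends on $B$ logarithmically \cite{BFR}, whereas the excess risk depends on it polynomially. The class in Theorem~\ref{thm:sharp}(e) has densities at most $1$ with respect to counting measure, so the finiteness of $\nu$ is needed for \eqref{eq:bfr}. By Theorem~\ref{thm:sharp}(f), boundedness and correct specification cannot both be dropped.

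\paragraph{Continuous responses.}
The proof of Theorem~\ref{thm:finite}(b) uses the finiteness of $\Y$ only through \eqref{eq:joint} below. Suppose that Assumption~\ref{ass:bdd} holds, and that $\{\sqrt f:f\in\F\}$ has $L^2(w)$ entropy at most $A'\eps^{-p}$ for every probability measure $w$ on $\X\times\Y$, where $1\le A'\le n$. The same proof then gives $\Ec_n\lesssim\psi_p(A'/n)$, with no dependence on $B$.

\section{Proofs for main theorems}\label{sec:proofs}

\subsection{Technical preliminaries}

\paragraph{Reduction to a fixed design.}
The following is a version of transductive online-to-batch conversion; compare \cite[Proposition~25]{QRZ}.

\begin{lemma}\label{lem:otb}
Under Assumption~\ref{ass:bdd}, the estimator \eqref{eq:est} satisfies
\[
\E\,\mathcal L(\hat f)-\mathcal L(f)\le\frac1m\,\E\log\frac{\prod_{t=1}^mf(Y_t|X_t)}{Q(Y_{1:m}|X_{1:m})}
\]
whenever $\mathcal L(f)<\infty$. For $f=f^*$, the right-hand side bounds the KL risk even without Assumption~\ref{ass:bdd}.
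\end{lemma}
\begin{proof}
Apply Jensen's inequality to the average in \eqref{eq:est}. Inserting the fresh pair $(X,Y)$ at position $t$ produces an i.i.d.\ sample of size $m$. The $t$th term therefore has expected loss $-\E\log Q(Y_t|Y_{1:t-1};X_{1:m})$, and these terms sum to $-\E\log Q(Y_{1:m}|X_{1:m})$. The same argument with the chain rule for KL proves the last claim.
\end{proof}

For the upper bounds we now fix a design $x_{1:m}$ and regard each $f$ as a function of $z=(t,y)\in[m]\times\Y$. Let $\rho$ be the product of the uniform distribution on $[m]$ and $\nu$. Let $P=f^*\rho$, and let $\|\cdot\|$ be the norm of $L^2(\rho)$. We write $\rho(h)$ and $Ph$ for integrals. For each $\eps$ there is a cover $\G\subseteq\F$ with $\log|\G|\le\Hc_n(\eps)$ such that every $f\in\F$ has some $g\in\G$ with $\|\sqrt f-\sqrt g\|^2\le2\eps^2$.

For an integrable $h\ge0$, let $\bar h(t,y)=h(t,y)/\int h(t,\cdot)\,d\nu$. Since $\log a\le a-1$,
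\begin{equation}\label{eq:norm}
P\log(h/\bar h)\le\rho(h)-1 .
\end{equation}
We also use the inequality
\begin{equation}\label{eq:klh}
a\log a-a+1\le(9+4\log_+a)(\sqrt a-1)^2\qquad(a\ge0).
\end{equation}
For $a\le4$ it follows by bounding the left side by $(a-1)^2$, and for $a>4$ by bounding it by $a\log a$.

\paragraph{Coding costs.}
For a family of laws $\Pc=\{P_f\}$, let $\Red(\Pc)=\inf_Q\sup_f\KL(P_f\|Q)$. Let $S(\Pc)$ be the Shtarkov sum \cite{Sht}, that is, the least total mass of a measure that is at least $P_f$ for every $f$. Then $\Red\le\log S$. Let $T$ denote either $\Red$ or $\log S$. The following facts are immediate from the definitions.
\begin{enumerate}
\item[(i)] Applying the same Markov kernel to every $P_f$ does not increase $T$.
\item[(ii)] $T(\{P_f\otimes P_f'\})\le T(\{P_f\})+T(\{P'_f\})$.
\item[(iii)] $T(\bigcup_{i\le N}\Pc_i)\le\log N+\max_iT(\Pc_i)$.
\item[(iv)] If part of the observation has a law that is free of $f$, then $S$ is the expectation of the Shtarkov sum conditional on that part.
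\end{enumerate}
For $I\subseteq[m]$, let $\Pc_I=\{\bigotimes_{t\in I}f(x_t):f\in\F\}$. By Lemma~\ref{lem:otb},
\begin{equation}\label{eq:reduce}
m\Rc_n\le\sup_{x_{1:m}}\Red(\Pc_{[m]}),\qquad m\Ec_n\le\sup_{x_{1:m}}\log S(\Pc_{[m]}).
\end{equation}
Let $\Poi(h)$ be the law of the Poisson process on $[m]\times\Y$ with intensity $mh\,d\rho$.

\begin{lemma}\label{lem:poisson}
$T(\Pc_{[m]})\le2\,T(\{\Poi(f):f\in\F\})$.
\end{lemma}
\begin{proof}
The process has a point with first coordinate $t$ with probability $1-1/e>1/2$. By thinning, we can therefore extract from it a uniformly random set $I\subseteq[m]$ together with independent labels $Y_t\sim f(x_t)$ for $t\in I$. By (i), it suffices to compare with the experiment $(I,Y_I)$.

By (ii) and Jensen's inequality, $\log S(\Pc_{[m]})\le2\E\log S(\Pc_I)\le2\log\E S(\Pc_I)$, and (iv) applies. For $\Red$, given a law $Q$ for $(I,Y_I)$, use $\E_I[Q(\cdot|I)\otimes Q(\cdot|I^c)]$ and the convexity of KL.
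\end{proof}

\paragraph{Partial concepts.}
A class $\mathcal V\subseteq\{0,1,*\}^N$ \emph{shatters} a set of coordinates if it realizes every binary pattern on that set. The next lemma and its proof are due to Alon, Hanneke, Holzman and Moran \cite{AHHM}. We repeat the argument because we need the dependence on $N/d$.

\begin{lemma}\label{lem:disamb}
Let $d>0$ and $\beta\in(0,1)$. If a nonempty class $\mathcal V$ shatters no set of size greater than $d$, then there is $\Cc\subseteq\{0,1\}^N$ with $\log|\Cc|\le C_\beta\, d^{1-\beta}N^\beta$ such that each member of $\mathcal V$ agrees with some member of $\Cc$ wherever it is not $*$.
\end{lemma}
\begin{proof}
If $N\le d$, take all binary vectors. Otherwise, let $\mathrm{sh}(\mathcal V)\le(eN/d)^d$ be the number of shattered sets. Let $\mathcal V_{i,b}$ be the subclass with value $b$ at coordinate $i$. Then $\mathrm{sh}(\mathcal V_{i,0})+\mathrm{sh}(\mathcal V_{i,1})\le \mathrm{sh}(\mathcal V)$, because a set shattered by both subclasses remains shattered by $\mathcal V$ when $i$ is added.

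Given $v\in\mathcal V$, scan the coordinates while maintaining a subclass that contains $v$. At coordinate $i$, predict the bit $b$ whose restriction shatters more sets. If $v_i=1-b$, output $1-b$ and restrict the subclass accordingly. Otherwise output $b$ and leave the subclass unchanged.

Each restriction at least halves $\mathrm{sh}$, so there are at most $M=d\log_2(eN/d)$ restrictions. Their positions determine the output. Hence $\log|\Cc|\le M\log(eN/d)\le2d\log^2(eN/d)$, which implies the claim.
\end{proof}

\subsection{Proof for general responses (Theorem~\ref{thm:general})}

Let $V=\frac1m\E[\log Q(Y_{1:m}|x_{1:m})\mid X_{1:m}=x_{1:m}]$. By Lemma~\ref{lem:otb}, it suffices to bound $P\log f-V$ for each $f\in\F$. If $Q$ is a mixture that gives weight $\pi$ to the product density $\prod_t\bar h(t,y_t)$, then \eqref{eq:norm} gives
\begin{equation}\label{eq:score}
V\ge P\log h-(\rho(h)-1)-m^{-1}\log(1/\pi).
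\end{equation}

\paragraph{Part (a).}
For $\alpha>0$, the Cauchy--Schwarz inequality gives $f\le(g+\alpha)\big(1+(\sqrt f-\sqrt g)^2/\alpha\big)$. Since $P\le B\rho$,
\begin{equation}\label{eq:smooth}
P\log f\le P\log(g+\alpha)+B\|\sqrt f-\sqrt g\|^2/\alpha .
\end{equation}
Take $\alpha=\sqrt{2B}\,\eps$, and let $Q$ be the uniform mixture over $h=g+\alpha$ with $g$ in an $\eps$-cover. Then \eqref{eq:score} and \eqref{eq:smooth} prove (a).

\paragraph{Part (b).}
Write $r=r_n\le1$ and $L=\log(eBn/A)$. Direct calculation gives
\begin{equation}\label{eq:L}
L/(p+1)\le\log(eB/r)\le2L .
\end{equation}
Let $\G_j$ be a cover at scale $\eps_j=2^jr/\sqrt B$, so that $\log|\G_j|\le nrL2^{-jp}$. If $L$ is at most a constant depending on $p$, then (a) at scale $\eps_0$ suffices. We may therefore assume that $L$ is large. Set
\[
J=\lceil p^{-1}\log_2L\rceil,\qquad U_j=4^{j+1},\qquad\lambda_j=\frac L{12(p+1)(j+1)} .
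\]
For large $L$ we have $\sum_{j<J}1/\lambda_j\le1/2$. We also have $\log(J+1)\le nr$, since $nr\ge(B/r)^{p/2}/L$ is exponentially large in $L$.

For $j<J$ and a pair $(g_j,g_{j+1})\in\G_j\times\G_{j+1}$, put $b_j=g_j+r$, $b_{j+1}=g_{j+1}+r$ and
\[
u_j=\sqrt{b_j/b_{j+1}}-1,\qquad h_j=b_{j+1}\min\{1+u_j,U_j\}^{2\lambda_j}.
\]
Thus $h_j$ starts from the coarser approximation and moves far beyond the finer one. The mixture $Q$ gives weight $1/(J+1)$ to each of the $J$ families $\{h_j\}$ and to the family $\{g+r:g\in\G_J\}$, and is uniform within each family.

Now fix $f$, let $g_j\in\G_j$ be its approximations, and put $\ell_j=P\log b_j$. By \eqref{eq:smooth}, $P\log f\le\ell_0+2r$. Moreover,
\[
\rho(b_{j+1}u_j^2)\le\|\sqrt{g_j}-\sqrt{g_{j+1}}\|^2\le18\cdot4^jr^2/B,\qquad\text{so}\qquad Pu_j^2\le18\cdot4^jr .
\]

We first bound the mass of $h_j$. For $\lambda,U\ge1$ and $u\ge-1$, Taylor's theorem gives
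\[
\min\{1+u,U\}^{2\lambda}\le1+2\lambda u+2\lambda^2U^{2\lambda}u^2 .
\]
Since $\rho(b_j)=\rho(b_{j+1})$, we have $2\rho(b_{j+1}u_j)=-\rho(b_{j+1}u_j^2)\le0$. Also $U_j^{2\lambda_j}\le e^{L/(4(p+1))}$ and $4^j\le4L^{2/p}$. With \eqref{eq:L}, this yields, for large $L$,
\[
\rho(h_j)\le1+r+36\lambda_j^24^je^{L/(4(p+1))}\,r^2/B\le1+2r .
\]

Next we bound $P\log h_j$. For $U\ge2$ we have $\log_+((1+u)/U)\le2u^2/U^2$. Therefore
\[
P\log h_j\ge\ell_{j+1}+\lambda_j(\ell_j-\ell_{j+1}-5\cdot4^{-j}r).
\]
Substituting into \eqref{eq:score}, we obtain $V\ge\ell_J-3r$ and, for every $j<J$,
\[
V\ge\ell_{j+1}+\lambda_j(\ell_j-\ell_{j+1}-5\cdot4^{-j}r)-2rL2^{-jp}-3r .
\]

If $V\ge\ell_0-3r$, we are done. Otherwise, let $D=\max_{0\le j\le J}(\ell_0-\ell_j)\ge0$. The last display implies
\[
\ell_j-\ell_{j+1}\le D/\lambda_j+24(p+1)(j+1)2^{-jp}r+5\cdot4^{-j}r .
\]
Summing over $j$ gives $D\le D/2+Cr$. Hence $V\ge\ell_0-D-3r\ge P\log f-C'r$. \qed

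\subsection{Proof for finite alphabets (Theorem~\ref{thm:finite})}

Put $A'=A(2k)^{p/2}$. For every $(t,y)$ we have $(\sqrt f-\sqrt g)^2(t,y)\le2k\,\dH^2(f(x_t),g(x_t))$. Thus, for every probability measure $w$ on $[m]\times\Y$ and every $\delta>0$,
\begin{equation}\label{eq:joint}
\log N\big(\{\sqrt f:f\in\F\},L^2(w),\delta\big)\le A'\delta^{-p}.
\end{equation}

Let $\eps$ and $\tau\ge\eps$ be parameters to be chosen. Partition $\F$ into at most $\exp(A\eps^{-p})$ cells using an $\eps$-cover. Fix a cell $\F_g$ with center $g$, and set
\[
q=g+\eps^2,\qquad u=4\max\{q,\tau^2\},\qquad\sigma^2=6m\eps^2 .
\]
Every $f\in\F_g$ satisfies $m\|\sqrt f-\sqrt q\|^2\le\sigma^2$. The process $\Poi(f)$ is the superposition of independent processes $\Poi(f\wedge u)$ and $\Poi((f-u)_+)$, which we call the \emph{bulk} and the \emph{peaks}. By Lemma~\ref{lem:poisson} and (i)--(iii),
\begin{equation}\label{eq:split}
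\tfrac12T(\Pc_{[m]})\le A\eps^{-p}+\max_g\Big[T\big(\{\Poi(f\wedge u)\}_{f\in\F_g}\big)+\log S\big(\{\Poi((f-u)_+)\}_{f\in\F_g}\big)\Big].
\end{equation}

\begin{lemma}[Peaks]\label{lem:peaks}
Let $\beta=p/(2p+4)$. If $A'\tau^{-p}\le m\tau^2$, then
\[
\log S\big(\{\Poi((f-u)_+)\}_{f\in\F_g}\big)\lesssim\sigma^2+(A'\tau^{-p})^{1-\beta}(m\tau^2)^\beta .
\]
\end{lemma}
\begin{proof}
Let $\Pi$ be a Poisson process on $\Omega=\{(z,v):u(z)<v\le B\}$ with intensity $m\,d\rho\,dv$. Define
\[
R_f=\{(z,v)\in\Omega:\sqrt{f(z)}\ge\sqrt v\}\ \subseteq\ R_f^+=\{(z,v)\in\Omega:\sqrt{f(z)}>\tfrac34\sqrt v\}.
\]
The projection of $\Pi\cap R_f$ has law $\Poi((f-u)_+)$. By (i) and (iv), the Shtarkov sum is at most $\E|\mathcal T|$, where $\mathcal T=\{\Pi\cap R_f:f\in\F_g\}$ is the set of traces.

\emph{Step 1: a ghost sample.}
Where $\frac{16}9f>4q$, we have $f<9(\sqrt f-\sqrt q)^2$. Hence $R_f^+$ has intensity at most $16\sigma^2$. Let $\Pi'$ be an independent process with twice the intensity of $\Pi$, and let $\E'$ denote expectation over $\Pi'$. Then
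\[
\E'\,2^{-|\Pi'\cap R_f^+|}\ge e^{-16\sigma^2}\qquad(f\in\F_g).
\]
Let $\bar\Pi=\Pi\cup\Pi'$. Suppose that $\Cc$ is a family of subsets of $\bar\Pi$, depending only on $\bar\Pi$, such that each $f\in\F_g$ has some $c\in\Cc$ with $\bar\Pi\cap R_f\subseteq c\subseteq R_f^+$.

Choose one $f$ for each trace, as a function of $\Pi$ alone, and sum the last display over these $f$. A given $c$ contains at most $2^{|c\cap\Pi|}$ traces, so
\[
|\mathcal T|\le e^{16\sigma^2}\,\E'\sum_{c\in\Cc}2^{|c\cap\Pi|-|c\cap\Pi'|}.
\]
Given $\bar\Pi$, its points belong to $\Pi$ independently with probability $1/3$, and $\frac13\cdot2+\frac23\cdot\frac12=1$. Therefore $\E|\mathcal T|\le e^{16\sigma^2}\E|\Cc|$.

\emph{Step 2: constructing $\Cc$.}
For $j\ge0$, let $\tau_j=2^{j+1}\tau$. Split $\Omega$ into the layers $\{\tau_j<\sqrt v\le2\tau_j\}$. The numbers $N_j$ of points of $\bar\Pi$ in these layers are independent Poisson variables with means at most $M_j=9m\tau_j^2$.

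On layer $j$, give $f$ the value $1$ on $R_f$, the value $0$ outside $R_f^+$, and the value $*$ elsewhere. If two functions take the values $1$ and $0$ at a point, their square roots differ there by at least $\tau_j/4$.

Suppose that $D$ points are shattered. The Varshamov--Gilbert bound gives $e^{D/8}$ patterns at pairwise Hamming distance greater than $D/4$. The corresponding square roots are more than $\tau_j/8$ apart in $L^2$ of the uniform measure on these points. By \eqref{eq:joint},
\[
D\le d_j:=8A'(16/\tau_j)^p .
\]
Apply Lemma~\ref{lem:disamb} to each layer to obtain $\Cc_j$, and let $\Cc$ be the product of these families.

Since $N_j^\beta\le M_j^\beta(1+N_j/M_j)$, we have $\log|\Cc_j|\le\theta_j(M_j+N_j)$ with $\theta_j=C(d_j/M_j)^{1-\beta}$. The hypothesis of the lemma gives $\theta_j\lesssim1$. The Poisson moment generating function then yields
\[
\log\E|\Cc|\lesssim\sum_j\theta_jM_j\lesssim\sum_jd_j^{1-\beta}M_j^\beta\lesssim(A'\tau^{-p})^{1-\beta}(m\tau^2)^\beta\sum_j2^{-jp/2}.\qedhere
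\]
\end{proof}

\paragraph{Part (a).}
Choose $\eps$ so that $A\eps^{-p}=m\eps^2\log(2k)$, and let $\tau=2k\eps$. Then $A'\tau^{-p}=A\eps^{-p}(2k)^{-p/2}\le m\tau^2$. Since $p(1-\beta)/2\ge2\beta$, Lemma~\ref{lem:peaks} bounds the peaks by $Cm\eps^2\log(2k)$.

For the bulk, $a=f\wedge u$ satisfies $a\le16k^2q$ and $|\sqrt a-\sqrt q|\le|\sqrt f-\sqrt q|$. By \eqref{eq:klh},
\[
\KL(\Poi(a)\|\Poi(q))=m\,\rho\big(a\log(a/q)-a+q\big)\lesssim\sigma^2\log(2k).
\]
Now \eqref{eq:reduce} and \eqref{eq:split} give $\Rc_n\lesssim\eps^2\log(2k)$, which is the claim.

\paragraph{Part (b).}
Take $\tau=\eps$ and $\eps^2=\psi_p(s)$, so that $u=4q$. We have $s^{2/(p+2)}\le\eps^2\le2$. Hence $A'\eps^{-p}\le m\eps^2$ and $m\eps^2\ge1$. Lemma~\ref{lem:peaks} bounds the peaks by $Cm\eps^2$. By \eqref{eq:reduce} and \eqref{eq:split}, the following lemma completes the proof.

\begin{lemma}[Bulk]
$\log S(\{\Poi(f\wedge4q)\}_{f\in\F_g})\lesssim m\eps^2$.
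\end{lemma}
\begin{proof}
Let $a_f$ be $f$ clipped to $[q/4,4q]$. For intensities $a'\le a$ we have $\Poi(a')\le e^{m\rho(a-a')}\Poi(a)$ as measures. Also $(q/4-f)_+\le(\sqrt f-\sqrt q)^2$. Replacing $f\wedge4q$ by $a_f$ therefore costs at most $\sigma^2$.

We obtain $\Poi(a_f)$ from $\omega=(z_1,\dots,z_N)\sim\Poi(8q)$ by keeping $z_i$ with probability
\[
\theta_{f,i}=a_f(z_i)/(8q(z_i))\in[1/32,1/2].
\]
By (i) and (iv), it suffices to bound $\E S_\omega$, where $S_\omega$ is the Shtarkov sum of the Bernoulli product laws with parameters $\theta_f$.

Let $W=\sum_i(1+1/q(z_i))\ge N$. We have $|\theta_{f,i}-\theta_{f',i}|\le|\sqrt f-\sqrt{f'}|(z_i)/\sqrt{q(z_i)}$. Apply \eqref{eq:joint} with weights proportional to $1/q(z_i)$. It shows that the Euclidean entropy of $\{\theta_f\}$ at scale $\sqrt W\eta$ is at most $A'\eta^{-p}$, for all $\eta>0$.

These parameters are bounded away from $0$ and $1$, so we can argue as in \cite{OH,CBL}. Cover $\{\theta_f\}$ at scale $\sqrt W\eps$, and consider a cell with center $\theta^\circ$. Let $\xi_i\sim\mathrm{Ber}(\theta_i^\circ)$ be independent. The log-likelihood ratio of $\theta$ to $\theta^\circ$ has nonpositive mean, so it is at most its centered version. The Shtarkov sum of the cell is thus at most $\E e^Z$, where
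\[
Z=\sup_{\theta\text{ in the cell}}\ \sum_i(\xi_i-\theta_i^\circ)(\operatorname{logit}\theta_i-\operatorname{logit}\theta_i^\circ).
\]
The logit is $34$-Lipschitz on $[1/32,1/2]$. For $0\le\gamma\le\eps$, Dudley's entropy integral, stopped at scale $\sqrt W\gamma$, gives
\[
\E Z\lesssim W\gamma+\sqrt{A'W}\int_\gamma^\eps\eta^{-p/2}d\eta .
\]
A convex $1$-Lipschitz function of independent $[0,1]$-valued variables exceeds its mean by $t$ with probability at most $e^{-t^2/2}$ \cite[Theorem~6.10]{BLM}. Since $Z$ is convex and $34\sqrt W\eps$-Lipschitz in $\xi$, it follows that $\log\E e^{Z-\E Z}\lesssim1+W\eps^2$.

Take $\gamma=0$ if $p<2$ and $\gamma=s^{1/p}$ if $p\ge2$. In each case $\gamma+\sqrt s\int_\gamma^\eps\eta^{-p/2}d\eta\lesssim\eps^2$. Using $\sqrt{A'W}\le\sqrt s\,(m+W)$ and adding the cost $A'\eps^{-p}$ of the cover, we get $\log S_\omega\le C\eps^2(m+W)$.

Finally, $\eps^2(1+1/q)\le3$, so
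\[
\log\E e^{C\eps^2W}=8m\,\rho\big(q\,(e^{C\eps^2(1+1/q)}-1)\big)\lesssim m\eps^2\rho(q+1)\lesssim m\eps^2.\qedhere
\]
\end{proof}

\subsection{Proof without boundedness (Theorem~\ref{thm:unbounded})}

Assume that the claimed bound is finite. Let $\G_j$ be a cover at scale $\eps_j=2^{-j}\eps$. For $j\ge1$, let $\mathcal D_j$ be the set of differences $\sqrt g-\sqrt{g'}$ with $g\in\G_j$ and $g'\in\G_{j-1}$ that have squared norm at most $18\eps_j^2$. Then $\log|\mathcal D_j|\le2\Hc_n(\eps_j)$. For $g\in\G_0$, define
\[
q_g=g+\sum_{j\ge1}\frac1{|\mathcal D_j|}\sum_{\Delta\in\mathcal D_j}\Delta^2,\qquad\text{so that}\qquad\rho(q_g-g)\le6\eps^2 .
\]
Let $Q$ be the uniform mixture of the product densities $\prod_t\bar q_g(t,y_t)$.

Let $g\in\G_0$ approximate $f=f^*$, and write $q=q_g$. By Lemma~\ref{lem:otb}, \eqref{eq:norm} and \eqref{eq:klh}, it suffices to bound
\[
\rho\big[(9+4\log_+(f/q))(\sqrt f-\sqrt q)^2\big].
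\]
The term without the logarithm is at most $C\eps^2$.

For the other term, write $v=\sqrt f-\sqrt g=\sum_{j\ge1}\Delta_j$ with $\Delta_j\in\mathcal D_j$. The series converges absolutely $\rho$-almost everywhere, so $f$ vanishes almost everywhere on $\{q=0\}$. Where $f>q$, we have $0<\sqrt f-\sqrt q\le v$. The term is therefore at most $8\rho(\phi(|v|))$, where $\phi(a)=a^2\log(1+a/\sqrt q)$.

The function $\phi$ is convex and increasing, and $q\ge\Delta_j^2/|\mathcal D_j|$. With the weights $w_j=1/(j(j+1))$, which sum to one,
\[
\phi(|v|)\le\sum_jw_j\,\phi(|\Delta_j|/w_j)\le\sum_j\frac{\Delta_j^2}{w_j}\log\Big(1+\frac{\sqrt{|\mathcal D_j|}}{w_j}\Big).
\]
Integrating with respect to $\rho$ proves the theorem. \qed

\subsection{Proof for the lower bound (Theorem~\ref{thm:lower})}

The upper bounds follow from Theorem~\ref{thm:finite}, and $\Ec_n\ge\Rc_n$. It remains to bound $\Rc_n$ from below. Constants in this proof depend on $\F$.

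Let $N>n$ be large and $\eps=N^{-1/(p+2)}$. Choose $\mu$ together with an $\eps$-packing of $\F$ under $\mu$ of size $M\ge\exp(c\eps^{-p})$. Let $f,f'$ be independent and uniform on the packing. Let $I_N$ be the mutual information between $f$ and $N$ observations drawn from it. The lower bound of Haussler and Opper \cite[Theorem~1]{HO} states that
\[
I_N\ge-\E_f\log\E_{f'}\big(1-\E_\mu\dH^2(f(X),f'(X))\big)^N .
\]
Hence $I_N\ge-\log(1/M+e^{-N\eps^2})\ge c'N^{p/(p+2)}$.

By the chain rule, $I_N$ is the sum of the Bayes KL risks at sample sizes $0,\dots,N-1$. The sequence $\Rc_t$ is nonincreasing, and $\Rc_0\le\log k$. Theorem~\ref{thm:finite}(a) therefore gives
\[
c'N^{p/(p+2)}\le\sum_{t<n}\Rc_t+N\Rc_n\le Cn^{p/(p+2)}+N\Rc_n .
\]
Take $N$ to be a large constant multiple of $n$. \qed

\section{Related work}\label{sec:related}

\subsection{Nonparametric density estimation}
Mixtures over a cover go back to Yang and Barron \cite{YB}, and underlie the estimator of \cite{BFR}. The lower bound in Theorem~\ref{thm:lower} uses the cumulative risk method of \cite{HO}. It loses no logarithm because our upper bound loses none.

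\subsection{Fast rates for nonparametric regression}
For square loss, Rakhlin, Sridharan and Tsybakov \cite{RST} proved the upper bound $\psi_p(1/n)$ on the excess risk. Theorem~\ref{thm:finite}(b) is the counterpart for logarithmic loss. Their lower bound for large classes is of order $n^{-1/(p-1)}$. Remark~\ref{rem:square} shows that their upper bound is sharp for all $p\ge2$.

\subsection{Sequential prediction under logarithmic loss}
The closest result to Theorem~\ref{thm:finite}(b) is due to Jia, Polyanskiy and Rakhlin \cite{JPR}. They bound Shtarkov sums on finite alphabets by a Dudley integral of $\ell_\infty$ square-root entropy, up to powers of $\log(nk)$. Combined with the conversion in \cite{QRZ}, this gives the exponents in Theorem~\ref{thm:finite}(b) under their entropy condition. For product laws, our bound removes the logarithms and needs only $\ell_2$ entropy. Their lower bounds concern adversarial sequences, whereas ours hold for i.i.d.\ data.

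Empirical Hellinger entropy also appears in recent work of Liu and Roy \cite{LR} on smoothed adversaries. We have seen only part of that paper, and we claim no priority for finite-alphabet upper bounds that ignore logarithmic factors. The entropy bounds of \cite{OH,CBL} are suited to probabilities bounded below, and we use their argument for the bulk. Poisson sampling was used to study Shtarkov sums in \cite{AJOS}.

\subsection{Contemporary results on density estimation}
Misspecified density estimation has been studied under tail conditions \cite{GM} and for parametric families \cite{MG}. Compton, Lugosi, Mourtada, Qian and Zhivotovskiy \cite{CLMQZ} obtain optimal KL rates for finite dictionaries and their convex hulls without boundedness. They control density ratios by mixing in an average of nearby candidates, and the proof of Theorem~\ref{thm:unbounded} uses a multiscale relative of this device. We know of no earlier form of the nonparametric rates in Theorems~\ref{thm:general} and~\ref{thm:unbounded}.

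\section{Conclusion}
Empirical Hellinger entropy controls the excess risk of misspecified conditional density estimation without tail conditions. The optimal rate depends on whether the response alphabet is finite, and we have found it up to constants in both cases. We have not determined the optimal dependence on $k$ in Theorem~\ref{thm:finite}(b). Our bounds hold in expectation, and we make no claim about deviations or computational efficiency.

\appendix
\section{Proofs for sharpness (Theorem~\ref{thm:sharp})}\label{app:sharp}

We use two observations repeatedly. First, suppose that $\F=\{f_\infty\}\cup\bigcup_i\F_i$, where each member of $\F_i$ is within squared Hellinger distance $\delta_i\le1$ of $f_\infty$ at every $x$. Suppose also that $\delta_{i+1}\le\delta_i/2$ and $\log|\F_i|\lesssim A\delta_i^{-p/2}$. Then $f_\infty$ and the families with $\delta_i>\eps^2$ form an $\eps$-cover, so $\Hc(\eps)\lesssim A\eps^{-p}$.

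Second, let $\mathbb F_b$ be the field with $b$ elements, where $b\ge2$ is a power of two. Let $\xi$ be uniform on $\mathbb F_b^d$ and independent of the vectors $\xi_1,\dots,\xi_N$, where $N\sim\mathrm{Bin}(n,a)$. Then
\begin{equation}\label{eq:span}
\mathbb P\big(\xi\in\mathrm{span}(\xi_1,\dots,\xi_N)\big)\le\E\min\{1,b^{N-d}\}\le\E\,2^{N-d}\le e^{na}2^{-d}.
\end{equation}
If $w$ is uniform on $\mathbb F_b^d$ and $\xi$ is outside the span, then $\langle w,\xi\rangle$ is uniform given the values $\langle w,\xi_i\rangle$.

\subsection{Parts (a) and (f)}
Let $\nu$ be Lebesgue measure, $\Y_0=[0,1/2)$, $\Y_1=[1/2,1]$ and $f_\infty=2\cdot\mathbf 1_{\Y_0}$. Given $b$ and $a\le1/2$, put
\[
\delta=a/b,\qquad d=\lceil A\delta^{-p/2}/\log b\rceil .
\]
Divide $\Y_1$ into equal intervals labelled by $(\xi,\zeta)\in\mathbb F_b^d\times\mathbb F_b$. For $w\in\mathbb F_b^d$, let $E_w$ be the union of the intervals with $\zeta=\langle w,\xi\rangle$. It has measure $1/(2b)$. Define the densities
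\begin{align*}
f_w&=2(1-\delta)\mathbf 1_{\Y_0}+2a\mathbf 1_{E_w},\\
f_w^*&=2(1-a)\mathbf 1_{\Y_0}+2ab\mathbf 1_{E_w},\\
\bar f&=2(1-a)\mathbf 1_{\Y_0}+2a\mathbf 1_{\Y_1}.
\end{align*}
The family $\F_b=\{f_w\}$ satisfies $\dH^2(f_w,f_\infty)\le\delta$ and $\log|\F_b|\le A\delta^{-p/2}+\log b\lesssim A\delta^{-p/2}$.

Draw $w$ uniformly and let the truth be $f_w^*$. Then
\[
\E\log\frac{f_w(Y)}{\bar f(Y)}=(1-a)\log\frac{1-\delta}{1-a}\ge(1-a)(a-\delta)\ge\frac a4 .
\]
The Bayes predictive density equals $\bar f$, except on the intervals whose label $\xi$ lies in the span of the observed labels. On those it is at most $b\bar f$. No estimator has smaller expected loss than the Bayes predictive density. By \eqref{eq:span}, the worst-case excess risk of every estimator is therefore at least
\begin{equation}\label{eq:lb}
a\big(\tfrac14-e^{na}2^{-d}\log b\big).
\end{equation}

For (a), let $\F$ consist of $f_\infty$ and the families $\F_b$ for all powers of two $b\ge B$, with $a=B/(2b)$. Then $f^*_w\le B$, and the first observation bounds the entropy.

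Given $n$, choose $b$ so that $cr_n/2<a\le cr_n$, for a small constant $c$. With $L=\log(eBn/A)$, \eqref{eq:L} gives $\log b\le L\log(e^2/c)$. Since $\delta=2a^2/B$,
\[
\frac d{na}\ge\frac{A(B/2)^{p/2}}{na^{p+1}\log b}\ge\frac{2^{-p/2}}{c^{p+1}\log(e^2/c)}\ge4 .
\]
Hence $e^{na}2^{-d}\le e^{-0.4d}$. Also $d\ge b^{p/2}/\log b$ and $b\ge1/c$. For small $c$, \eqref{eq:lb} is thus at least $a/8\gtrsim r_n$.

For (f), take $A=1$ and $a=1/2$ for every $b$. For fixed $n$, \eqref{eq:lb} tends to $1/8$ as $b\to\infty$. \qed

\subsection{Part (b)}
Let $\Y=\{\pm1\}$ and $d_j=\lceil2^{jp}\rceil$. Let $\X=\prod_{j\ge1}\{0,1\}^{d_j}$, with the uniform distribution $\mu$. For nonzero $w\in\{0,1\}^{d_j}$, put $\chi_{j,w}(x)=(-1)^{\langle w,x_j\rangle}$. These functions are orthonormal.

Let $\F$ consist of the densities $1+y\,v(x)$ with
\[
v=\sum_{j\in I}2^{-j-1}\chi_{j,w_j},
\]
for all finite sets $I$ and all nonzero $w_j$. Since $|v|\le1/2$, the Hellinger distance at $x$ is comparable to $|v(x)-v'(x)|$. Truncating at level $j$ gives $\Hc(\eps)\lesssim\eps^{-p}$. The functions $2^{-j-1}\chi_{j,w}$ at a single level give the matching lower bound.

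Set $\gamma_j=\frac14\sqrt{d_j/m}$ and $I=\{j:2^{-j}\le\gamma_j,\ d_j\le m\}$. Since $d_{j+1}\ge3d_j$, we have $\sum_{j\in I}\gamma_j\le1$. Since $d_j\ge4^j$, every $j\in I$ has $d_j\ge4\sqrt m$. Draw the $w_j$ independently and uniformly, and let the truth be
\[
f_w^*=1+y\sum_{j\in I}\gamma_j\chi_{j,w_j}.
\]
Let $\bar P$ be the resulting law of $m$ observations, and let $P_0$ be their law under the constant density $1$. With $w'$ an independent copy of $w$,
\[
1+\chi^2(\bar P\|P_0)=\E\Big(1+\sum_{j\in I}\gamma_j^2\mathbf 1\{w_j=w'_j\}\Big)^m\le\prod_{j\in I}\Big(1+\frac{e^{d_j/16}}{2^{d_j}-1}\Big).
\]
Thus $\KL(\bar P\|P_0)\le2\sum_{j\in I}e^{-d_j/2}\lesssim e^{-2\sqrt m}$. Any estimator based on the first $n$ observations has $\E_{P_0}\hat f(Y_m|X_m)=1$. The variational formula for KL therefore gives $\E_{\bar P}\log\hat f(Y_m|X_m)\lesssim e^{-2\sqrt m}$.

Now take the comparator $v$ with the same $I$ and $w$. Since $\log(1+a)\ge a-a^2$ for $a\ge-1/2$,
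\[
\E\log(1+Yv(X))\ge\sum_{j\in I}\big(\gamma_j2^{-j-1}-4^{-j-1}\big)\ge\frac1{16\sqrt m}\sum_{j\in I}2^{j(p/2-1)} .
\]
For $p=2$, the set $I$ has order $\log m$ elements. For $p>2$ and large $m$, it contains a $j$ with $2^j\asymp m^{1/p}$. In both cases the sum gives $\Ec_n\gtrsim\psi_p(1/n)$. \qed

\begin{remark}\label{rem:square}
The same functions $v$ give the lower bound $\psi_p(1/n)$ for square loss when $p\ge2$. The excess risk of a predictor $\hat v$, which we may clip to $[-1,1]$, is $\E[2Yv-v^2]-\E[2Y\hat v-\hat v^2]$. The first term is at least the sum above. The second is nonpositive under $P_0$, so by Pinsker's inequality it is $O(e^{-\sqrt m})$ under $\bar P$.
\end{remark}

\subsection{Part (c)}
Let $\X=\mathbb N$. Let $\F$ consist of all binary models with $\theta_j:=\mathbb P(Y=1|X=j)\le\delta_j:=j^{-2/p}/2$. On this range, the Hellinger distance is comparable to $|\sqrt\theta-\sqrt{\theta'}|$.

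Take $J=\lceil\eps^{-p}\rceil$. Discretize $\sqrt{\theta_j}$ at spacing $\eps$ for $j\le J$, and set $\theta_j=0$ for $j>J$. This gives $\Hc(C\eps)\le\sum_{j\le J}\log(2(J/j)^{1/p})\lesssim J$. The Varshamov--Gilbert bound, applied to $\theta_j\in\{0,\delta_J\}$ for $j\le J$, gives the matching lower bound.

Suppose that a design contains $m_j$ copies of $j$. The Shtarkov sum for that coordinate is
\[
\sum_{i=0}^{m_j}\ \sup_{\theta\le\delta_j}\mathbb P(\mathrm{Bin}(m_j,\theta)=i)\le1+2m_j\delta_j .
\]
Indeed, each term with $i\le m_j\delta_j$ is at most $1$. The other terms are maximized at $\theta=\delta_j$, and they sum to at most $m_j\delta_j$. For every $J$, it follows that
\[
\log S(\Pc_{[m]})\le\sum_{j\le J}\log(\delta_j/\delta_J)+2m\delta_J\le2J/p+mJ^{-2/p}.
\]
Take $J=\lceil m^{p/(p+2)}\rceil$ and apply \eqref{eq:reduce}. \qed

\subsection{Parts (d) and (e)}
For (d), let $b$ be the largest power of two below $k$. Put $\delta=(n\log k)^{-2/(p+2)}$, so that $n\delta\ge1$, and let $d=\lceil4n\delta\rceil$. Let $X$ be uniform on $\mathbb F_b^d$.

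Under $f_w$, the response is $\langle w,X\rangle$ with probability $\delta$, and a blank symbol otherwise. Let $f_\infty$ always output the blank. Since $d\log b\lesssim\delta^{-p/2}$, the class $\{f_\infty\}\cup\{f_w\}$ has $\Hc(\eps)\lesssim\eps^{-p}$. By \eqref{eq:span}, the Bayes risk for uniform $w$ is at least
\[
(1-e^{n\delta}2^{-d})\,\delta\log b\gtrsim\delta\log k ,
\]
which is the claim.

For (e), let $\delta_j=2^{-j}$ and $M_j=\lceil\exp(\delta_j^{-p/2})\rceil$. Let $f_\infty$ be the point mass at $0$. For $j\ge1$ and $i\le M_j$, let $f_{j,i}$ put mass $1-\delta_j$ on $0$ and mass $\delta_j$ on the point $(j,i)$. These densities form a class with $\Hc(\eps)\lesssim\eps^{-p}$.

Fix $j$ and draw $i$ uniformly. With probability $(1-\delta_j)^n$ all the observations equal $0$, and on this event the Bayes KL risk is $\delta_j\log M_j$. Hence
\[
\Rc_n\ge\sup_j\,(1-\delta_j)^n\,\delta_j^{1-p/2}.
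\]
Take $\delta_j\asymp1/n$ if $p<2$, and let $j\to\infty$ if $p\ge2$. \qed

\end{document}
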